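# A short approach to compact symmetric spaces of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korányi and Ricci attached a compact symmetric space of rank one to every $J^2C$-module and showed that all such spaces arise in this way. We give a short, self-contained proof of both statements. It uses no division algebras, no root systems and no classification.

## Introduction

The subject of this note is the family formed by the spheres, the real, complex and quaternionic projective spaces, and the Cayley plane. These are the compact Riemannian symmetric spaces of rank one.

They are usually built either from the division algebras, with separate work for the Cayley plane [Be, Ch. 3], or from semisimple Lie theory [He]. Korányi and Ricci [KR] gave one construction for all of them. Starting from a $J^2C$-module $(C,V)$, they put an explicit metric on $W=C\oplus V$ and add a point at infinity for each $C$-line through the origin. Their main result is that the resulting space $CPW$ is a compact symmetric space of rank one, and that up to scale every such space occurs exactly once [KR, Theorems 6.4 and 8.4]. We prove this again as Theorems 3.2 and 4.4.

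In [KR] the first half requires a study of division algebra structures on $C$, with separate arguments in the associative and non-associative cases. It also requires transitivity theorems for automorphism groups, an atlas, and a long computation showing that certain fractional linear maps are isometries. The second half goes through duality, the description of the non-compact spaces in [CDKR], and a discussion of coverings.

We replace all of this by one observation: *the projection onto the $C$-line through $w$, multiplied by $|w|^2$, is a quadratic polynomial in $w$*, and this property characterizes $J^2C$-modules. It has three consequences.

- The property does not mention the unit $\mathbf 1\in C$, so any unit vector of $W$ can serve as $\mathbf 1$. No transitivity theorem for modules is needed.
- The polynomial embeds $CPW$ in a Euclidean space. There the inversion $(\zeta,v)\mapsto(\zeta^{-1},\zeta^{-1}v)$ just exchanges coordinates, up to signs.
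- In a given rank-one space the polynomial is read off from the Jacobi operator, which yields the converse.

Several ingredients have earlier sources. The modules, the space $CPW$, its metric and the inversion are those of [KR]. Our embedding is a version of the classical one by Hermitian projection matrices [T], or by primitive idempotents of a Jordan algebra [Hi]; here it is defined without an algebra. The passage from families of graphs to composition of quadratic forms appears in Wong's work on isoclinic subspaces [Wo]. Karcher [Ka] and Chi [Ch] classify the rank-one spaces by geometric arguments, and the structure of the Jacobi operator found in Proposition 4.3 is the content of Chi's two axioms. We do not need the subsequent classification, or a separate construction of the Cayley plane as in [Ka]. Lemma 4.2 is a standard argument about antipodal manifolds (cf. [Be, Ch. 5] and [He, Ch. VII]).

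Section 1 contains all the algebra. Sections 2 and 3 construct the symmetric spaces, and Section 4 proves that there are no others. Only Section 4 uses any theory of symmetric spaces, and the textbook facts it needs are listed there. Spheres are included as the case $V=0$. This case is set apart once, when we note that a round sphere is homogeneous.

## Table of contents

1. $J^2C$-modules and quadratic spreads
2. The space $CPW$ and its embedding
3. $CPW$ is a symmetric space of rank one
4. There are no other compact rank-one spaces

## 1. $J^2C$-modules and quadratic spreads

All vector spaces are real, finite-dimensional and Euclidean. We write $S_W$ for the unit sphere of $W$, $\operatorname{Sym}(W)$ for the symmetric operators on $W$, and $\pi_L$ for the orthogonal projection onto a subspace $L$.

A *$J^2C$-module* consists of two spaces $C,V$, a unit vector $\mathbf 1\in C$, and a bilinear map $(\zeta,v)\mapsto\zeta v$ from $C\times V$ to $V$ such that
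$$
\mathbf 1v=v,\qquad |\zeta v|=|\zeta||v|,\qquad C(Cv)=Cv .
$$
Both $V=0$ and $C=\mathbb R\mathbf 1$ are allowed. An isomorphism is a pair of linear isometries preserving the product and $\mathbf 1$ (cf. [P]).

Put $\operatorname{Re}\zeta=\langle\zeta,\mathbf 1\rangle$, $\bar\zeta=2(\operatorname{Re}\zeta)\mathbf 1-\zeta$ and, for $\zeta\ne0$, $\zeta^{-1}=\bar\zeta/|\zeta|^2$. Polarizing the norm identity gives $\langle\zeta u,v\rangle+\langle u,\zeta v\rangle=2(\operatorname{Re}\zeta)\langle u,v\rangle$. So multiplication by $\bar\zeta$ is the adjoint of multiplication by $\zeta$, and therefore multiplication by $\zeta^{-1}$ is its inverse.

Define $m_v:C\to V$ by $m_v\zeta=\zeta v$. This map multiplies lengths by $|v|$, so
$$
m_v^*m_v=|v|^2I,\qquad q(v):=m_vm_v^*=|v|^2\pi_{Cv}.
$$
If $\zeta v\neq0$, then $C(\zeta v)\subset Cv$, and equality holds because the dimensions agree. Hence
$$
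q(\zeta v)=|\zeta|^2q(v). \tag{1.1}
$$

The *$C$-lines* of $W=C\oplus V$ are the graphs $\{(\lambda,\lambda u):\lambda\in C\}$, with $u\in V$, and the subspaces $Cv$, with $0\ne v\in V$. Each $w\ne0$ lies on exactly one of them, denoted by $Cw$. If $w=(\zeta,v)$ with $\zeta\ne0$, this is the graph with $u=\zeta^{-1}v$.

More generally, a *spread* in a space $W\ne0$ is a family of subspaces of the same dimension, called *lines*, such that each $w\ne0$ lies on exactly one line $L(w)$. We call the spread *quadratic* if
$$
Q(w)=|w|^2\pi_{L(w)},\qquad Q(0)=0,
$$
is a homogeneous quadratic polynomial map from $W$ to $\operatorname{Sym}(W)$.

**Proposition 1.1.** *The $C$-lines of a $J^2C$-module form a quadratic spread. In block form,*
$$
Q(\zeta,v)=\begin{pmatrix}|\zeta|^2I& m_{\bar\zeta v}^*\\ m_{\bar\zeta v}& q(v)\end{pmatrix}. \tag{1.2}
$$

*Proof.* The formula is clear for $\zeta=0$. Otherwise let $u=\zeta^{-1}v$. The map $j\lambda=(\lambda,\lambda u)$ multiplies lengths by $|(\mathbf 1,u)|$ and has image $C(\mathbf 1,u)$, so $Q(\mathbf 1,u)=jj^*$. Since $(\zeta,v)=j\zeta$,
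$$
Q(\zeta,v)=|\zeta|^2jj^*=|\zeta|^2\begin{pmatrix}I& m_u^*\\ m_u& q(u)\end{pmatrix}.
$$
Now $|\zeta|^2u=\bar\zeta v$, and $|\zeta|^2q(u)=q(v)$ by (1.1). ∎

**Proposition 1.2.** *Given a quadratic spread in $W$ and any $e\in S_W$, put $C=L(e)$ and $V=C^\perp$. There is a unique $J^2C$-module structure on $(C,V)$, with $\mathbf 1=e$, whose $C$-lines are the given lines. In particular, the orthogonal complement of a line contains the line through each of its non-zero vectors.*

*Proof.* For $0\ne v\in V$ and $w=e+tv$, write
$$
Q(w)=\pi_C+tB_v+t^2Q(v),
$$
where $B_v$ is symmetric and linear in $v$. The coefficients of $t$ and $t^2$ in the identity $Q(w)w=|w|^2w$ give
$$
B_ve=v,\qquad B_vv+Q(v)e=|v|^2e .
$$
Hence $\langle Q(v)e,e\rangle=|v|^2-\langle v,B_ve\rangle=0$, that is, $L(v)\perp e$. The same argument applies to every unit vector of $C$, so $L(v)\subset V$.

The coefficients of $t$ and $t^2$ in $Q(w)^2=|w|^2Q(w)$ now give
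$$
\pi_CB_v+B_v\pi_C=B_v,\qquad B_v^2=|v|^2\pi_C+Q(v).
$$
By the first identity, $B_v$ maps $C$ into $V$ and $V$ into $C$. Define $\zeta v=m_v\zeta=B_v\zeta$ for $\zeta\in C$. This product is bilinear, and $ev=v$. The second identity says that $m_v^*m_v=|v|^2I$ and $m_vm_v^*=Q(v)|_V$. Thus $|\zeta v|=|\zeta||v|$ and $Cv=L(v)$. It follows that $C(\zeta v)=L(\zeta v)=Cv$ for $\zeta\ne0$, so we have a $J^2C$-module.

Finally $Q(e+v)\zeta=\zeta+\zeta v$, so $L(e+v)$ contains the graph of $m_v$, and equals it by dimension. This identifies the $C$-lines with the given lines. It also proves uniqueness. ∎

Thus, in any argument that depends only on the $C$-lines, *we may take any unit vector of $W$ as $\mathbf 1$*.

## 2. The space $CPW$ and its embedding

Fix a $J^2C$-module, and let $n=\dim C$. Let $W_\infty$ be the set of $C$-lines, with the quotient topology from $W\setminus\{0\}$, and set $CPW=W\cup W_\infty$. The subset $W$ is open and has its usual topology. The basic neighbourhoods of $L\in W_\infty$ are the sets
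$$
U\cup\{w\in W:\ |w|>a,\ Cw\in U\},
$$
where $a>0$ and $U$ is a neighbourhood of $L$ in $W_\infty$.

Write $\rho=1+|w|^2$. The metric of [KR] is Euclidean at $0$, and at $w\ne0$ it is
$$
|Y|_w^2=\frac{|\pi_{Cw}Y|^2}{\rho^2}+\frac{|Y-\pi_{Cw}Y|^2}{\rho}. \tag{2.1}
$$

Give $E=\mathbb R\oplus W\oplus\operatorname{Sym}(W)$ the Euclidean norm
$$
\|(r,w,H)\|^2=\tfrac12r^2+|w|^2+\tfrac1{2n}\operatorname{tr}H^2 .
$$
Put $N(w)=(1,w,Q(w))$, so that $\|N(w)\|^2=\frac12\rho^2$. Define $\Phi:CPW\to E$ by
$$
\Phi(w)=N(w)/\rho\quad(w\in W),\qquad \Phi(L)=(0,0,\pi_L)\quad(L\in W_\infty).
$$
The image $X$ of $\Phi$ lies on the sphere $\|x\|^2=\frac12$. All these objects depend only on the spread.

Once $\mathbf 1$ is chosen, (1.2) shows that $X$ lies in the subspace $E_0$ of vectors
$$
[r,s,\zeta,v,u,h]:=\left(r,\ (\zeta,v),\ \begin{pmatrix}sI&m_u^*\\ m_u&h\end{pmatrix}\right),
$$
where $r,s\in\mathbb R$, $\zeta\in C$, $v,u\in V$ and $h\in\operatorname{Sym}(V)$. In these coordinates,
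$$
\big\|[r,s,\zeta,v,u,h]\big\|^2=\tfrac12(r^2+s^2)+|\zeta|^2+|v|^2+|u|^2+\tfrac1{2n}\operatorname{tr}h^2, \tag{2.2}
$$
$$
N(\zeta,v)=\big[1,\ |\zeta|^2,\ \zeta,\ v,\ \bar\zeta v,\ q(v)\big]. \tag{2.3}
$$

**Proposition 2.1.** *$CPW$ is compact and connected, and $\Phi$ is a homeomorphism onto $X$. The restriction of $\Phi$ to $W$ is a smooth embedding which induces the metric (2.1).*

*Proof.* For $e\in S_W$, put $\gamma_e(t)=(\tan t)e$ if $0\le t<\frac\pi2$, and $\gamma_e(\frac\pi2)=Ce$. The map $(t,e)\mapsto\gamma_e(t)$ is continuous from $[0,\frac\pi2]\times S_W$ onto $CPW$, and $\gamma_e(0)=0$. So $CPW$ is compact and connected. The formula
$$
\Phi(\gamma_e(t))=\big(\cos^2t,\ (\sin t\cos t)\,e,\ (\sin^2t)\,\pi_{Ce}\big) \tag{2.4}
$$
shows that $\Phi$ is injective and continuous, also at infinity. Hence it is a homeomorphism onto $X$. On $W$ it is smooth and has the smooth left inverse $(r,w,H)\mapsto w/r$, so it is an embedding.

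Since $\|\Phi\|^2=\frac12$, the sum $dN=\rho\,d\Phi+\Phi\,d\rho$ is orthogonal. Therefore
$$
\rho^2\|d\Phi\|^2=\|dN\|^2-\tfrac12(d\rho)^2 .
$$
By Proposition 1.2 it suffices to evaluate this at $w=a\mathbf 1$, with $a\ge0$. For $Y=(\eta,y)$, (2.3) gives
$$
dN(Y)=[0,\ 2a\operatorname{Re}\eta,\ \eta,\ y,\ ay,\ 0],\qquad d\rho(Y)=2a\operatorname{Re}\eta .
$$
By (2.2), $\rho^2\|d\Phi(Y)\|^2=|\eta|^2+\rho|y|^2$, which is (2.1). ∎

From now on we identify $CPW$ with $X$.

## 3. $CPW$ is a symmetric space of rank one

Let $G$ be the group of Euclidean motions of $E$ that carry $X$ onto itself. An orthogonal map $k$ of $W$ that permutes the lines extends to an element of $G$, namely
$$
(r,w,H)\longmapsto(r,kw,kHk^{-1}). \tag{3.1}
$$
We need only one other kind of element.

**Lemma 3.1.** *For every choice of $\mathbf 1\in S_W$ there is $\iota\in G$ such that*
$$
\iota(\zeta,v)=(\zeta^{-1},\zeta^{-1}v)\quad(\zeta\ne0),\qquad \iota(0,v)=C(\mathbf 1,v)\in W_\infty .
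$$

*Proof.* Let $\iota$ be the identity on $E_0^\perp$, and on $E_0$ set
$$
\iota[r,s,\zeta,v,u,h]=[s,r,\bar\zeta,u,v,h].
$$
By (2.2) this is an orthogonal involution. By (2.3), (1.1) and (1.2),
$$
\begin{aligned}
\iota N(\zeta,v)&=\big[|\zeta|^2,1,\bar\zeta,\bar\zeta v,v,q(v)\big]=|\zeta|^2N(\zeta^{-1},\zeta^{-1}v)\qquad(\zeta\ne0),\\
\iota N(0,v)&=[0,1,0,0,v,q(v)]=\big(0,0,Q(\mathbf 1,v)\big).
\end{aligned}
$$
Rescaling these vectors to the sphere $\|x\|^2=\frac12$ gives the two formulas. Since $W$ is dense in the compact set $X$, the involution $\iota$ preserves $X$. ∎

**Theorem 3.2.** *$CPW$ is a smooth submanifold of $E$. With the induced metric, which extends (2.1), it is a compact symmetric space of rank one and diameter $\frac\pi2$.*

*Proof.* We first show that $G$ is transitive. Given a line $L$, choose $\mathbf 1\in L$. Then $\iota(0)=L$, so the orbit of $0$ contains $W_\infty$.

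Suppose there is more than one line. Given $w\ne0$ in $W$, choose $\mathbf 1\perp Cw$. By Proposition 1.2 the line through $\mathbf 1$ is orthogonal to $w$. So $w$ has the form $(0,v)$, and $\iota(w)\in W_\infty$. Hence the orbit of $0$ is all of $X$.

If $W$ is the only line, (2.4) shows that $X$ is the round sphere
$$
\big\{(r,w,(1-r)I):\ (r-\tfrac12)^2+|w|^2=\tfrac14\big\},
$$
and again $G$ is transitive.

By Proposition 2.1, $X$ is a submanifold near $0$. By transitivity it is a submanifold everywhere, and $G$ acts on it by isometries. Taking $k=-I$ in (3.1) gives an isometry which fixes $0$ and has differential $-I$ there. So $X$ is a symmetric space.

In the coordinates $w=(\tan t)e$, with $0<t<\frac\pi2$ and $e\in S_W$, the metric (2.1) becomes
$$
dt^2+\sin^2t\,\cos^2t\,\big|\pi_{L(e)}de\big|^2+\sin^2t\,\big|de-\pi_{L(e)}de\big|^2 . \tag{3.2}
$$
It follows that the $\gamma_e$ are unit-speed geodesics with $\operatorname{dist}(0,\gamma_e(t))=t$. Thus $\gamma_e(t)=\exp_0(te)$, and the diameter is $\frac\pi2$.

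Since $\sin t<t$, (3.2) also shows that the differential of $\exp_0$ at $te$ strictly shortens every non-zero vector orthogonal to $e$. On the tangent plane of a flat totally geodesic surface through $0$, the map $\exp_0$ would be a local isometry. So there is no such surface, and the rank is one. ∎

**Remark.** This is the same Riemannian manifold as in [KR]. The charts used there come from the identity, $\iota$, and the maps $\iota\psi_j\iota$. Here $\psi_j=I-2\pi_L$ for $L=C(\mathbf 1,-v_j)$, where the $v_j$ are certain unit vectors of $V$. A reflection $I-2\pi_L$ in any line permutes the lines: if we take $\mathbf 1\in L$, it sends the graph of $m_u$ to that of $m_{-u}$ and fixes $V$. So all these maps belong to $G$, and the two smooth structures agree. The metrics agree on the dense set $W$.

## 4. There are no other compact rank-one spaces

Let $M$ be a compact connected symmetric space of rank one, scaled to have diameter $\frac\pi2$. Fix $o\in M$, let $W=T_oM$, and put $c_e(t)=\exp_o(te)$ for $e\in S_W$.

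Besides elementary Riemannian geometry, we use the following facts.

- The isometry group of a symmetric space is transitive, and the curvature tensor $R$ is parallel. The stabilizer $K$ of $o$ is a compact Lie group, which we regard as a subgroup of $O(W)$. It contains $-I$, and its Lie algebra contains the operators $R(a,b)$. If $x,y$ are linearly independent and $R(x,y)=0$, they are tangent to a flat totally geodesic surface. See [He, Ch. IV].
- A distance-preserving bijection between Riemannian manifolds is a smooth isometry [MS].

The first lemma is classical.

**Lemma 4.1.** *$K$ is transitive on $S_W$.*

*Proof.* Given $x,y\in S_W$, choose $x'\in Kx$ maximizing $\langle x',y\rangle$. Differentiating along $K$ gives $\langle R(a,b)x',y\rangle=0$ for all $a,b$. By the symmetries of $R$, this means $R(x',y)=0$. As the rank is one, $x'=\pm y$, and $-I\in K$. ∎

So all geodesic segments of length $\frac\pi2$ are congruent. One of them is minimizing, hence all are. Consequently $\exp_o$ maps the open ball of radius $\frac\pi2$ diffeomorphically onto the complement of
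$$
A_o=\{p\in M:\ \operatorname{dist}(o,p)=\tfrac\pi2\}.
$$
The map $f(e)=c_e(\frac\pi2)$ from $S_W$ onto $A_o$ is $K$-equivariant. Therefore $A_o$ is a $K$-orbit, hence a compact submanifold, and $f$ is a submersion onto it. The same holds at every base point.

**Lemma 4.2.** *Let $p\in A_o$, and let $\nu\in T_pM$ be a unit vector. Then $\exp_p(\frac\pi2\nu)=o$ if and only if $\nu$ is normal to $A_o$.*

*Proof.* If $\exp_p(\frac\pi2\nu)=o$, this geodesic is a shortest path from $A_o$ to $o$, so it is normal to $A_o$.

Conversely, let $\nu$ be normal, and let $x=\exp_p(\varepsilon\nu)$. For small $\varepsilon>0$, the segment back from $x$ to $p$ is the only shortest path from $x$ to $A_o$. Write $x=c_e(t)$, with $t=\operatorname{dist}(o,x)$. By the triangle inequality, the restriction of $c_e$ to $[t,\frac\pi2]$ is also a shortest path from $x$ to $A_o$. Hence $\nu=-c_e'(\frac\pi2)$, and $\exp_p(\frac\pi2\nu)=o$. ∎

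**Proposition 4.3.** *The fibres of $f$ are the unit spheres of the lines of a quadratic spread in $W$. In the polar coordinates $(t,e)\mapsto c_e(t)$, the metric of $M$ is (3.2).*

*Proof.* Apply Lemma 4.2 with $o$ and $p$ interchanged. It shows that $f^{-1}(p)$ is the unit sphere of the normal space to $A_p$ at $o$. These subspaces of $W$ are permuted transitively by $K$, so they form a spread.

By Lemma 4.2 again, $-c_e'(\frac\pi2)$ is normal to $A_o$. Then so is $c_e'(\frac\pi2)$, and therefore $c_e(\pi)=o$ for every $e$.

Let $y\perp e$ be an eigenvector of the symmetric operator $R(\cdot,e)e$, with eigenvalue $\mu$, and let $y(t)$ be its parallel translate along $c_e$. Since $R$ is parallel, the Jacobi field $Y(t)=(d\exp_o)_{te}(ty)$ equals $\phi(t)y(t)$, where
$$
\phi''+\mu\phi=0,\qquad\phi(0)=0,\qquad\phi'(0)=1 .
$$
All geodesics from $o$ return at time $\pi$, so $\phi(\pi)=0$. Thus $\mu=l^2$ and $\phi(t)=l^{-1}\sin lt$ for a positive integer $l$. There is no conjugate point before time $\frac\pi2$, so $l$ is $1$ or $2$.

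Since $df_e(y)=Y(\frac\pi2)$, the eigenspace with $l=2$ is $\ker df_e$. As $f$ is a submersion, this kernel is the tangent space to the fibre, namely $L(e)\cap e^\perp$. The eigenspace with $l=1$ is then $L(e)^\perp$. The two values $\sin t\cos t$ and $\sin t$ of $\phi$ give (3.2).

Multiplying the resulting expression for $R(\cdot,e)e$ by $|w|^2$, where $e=w/|w|$, we obtain
$$
R(y,w)w=|w|^2y+3Q(w)y-4\langle w,y\rangle w\qquad(y,w\in W). \tag{4.1}
$$
Hence $Q$ is quadratic. ∎

**Theorem 4.4.** *Every compact symmetric space of rank one, scaled to have diameter $\frac\pi2$, is isometric to $CPW$ for a $J^2C$-module which is unique up to isomorphism.*

*Proof.* By Propositions 4.3 and 1.2, $W=T_oM$ comes from a $J^2C$-module whose lines cut out the fibres of $f$.

The maps $(t,e)\mapsto c_e(t)$ and $(t,e)\mapsto\gamma_e(t)$ make the same identifications on the compact space $[0,\frac\pi2]\times S_W$. Both collapse $\{0\}\times S_W$, and both collapse the unit sphere of each line at $t=\frac\pi2$. So
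$$
F(c_e(t))=\gamma_e(t)
$$
defines a homeomorphism $F:M\to CPW$. By (3.2), it is a Riemannian isometry from the complement of $Z=\{o\}\cup A_o$ onto the complement of $F(Z)=\{0\}\cup W_\infty$. Note that $Z$ and $F(Z)$ are the fixed sets of the geodesic symmetries at $o$ and $0$.

A minimizing geodesic with endpoints outside $Z$ meets $Z$ at most once. Indeed, its part between two interior points of $Z$ would be the only shortest path joining them. The symmetry at $o$ would fix that part pointwise, and hence the whole geodesic.

It follows that $F$ does not increase distances between points outside $Z$. These points are dense, so $F$ does not increase any distance. The same argument applies to $F^{-1}$. Thus $F$ preserves distances, and it is a smooth isometry by [MS].

For uniqueness, take an isometry between the spaces built from two modules. By homogeneity and Lemma 4.1, we may assume that it sends $0$ to $0$ and that its differential $k$ there sends $\mathbf 1$ to $\mathbf 1$. Two unit vectors lie on the same line exactly when their geodesics meet at time $\frac\pi2$. So $k$ maps lines to lines. By the uniqueness in Proposition 1.2, $k$ is an isomorphism of modules. ∎

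**Remark.** Two other results of [KR] follow by taking $M=CPW$. By (4.1), the plane spanned by orthonormal vectors $x,y$ at $0$ has sectional curvature $1+3|\pi_{Cx}y|^2$. By (3.1) and the last paragraph of the proof, $K$ is the group of orthogonal maps of $W$ that permute the $C$-lines, and by Lemma 4.1 this group is transitive on $S_W$.
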